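\documentclass[11pt]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{ex}[thm]{Example}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\TP}{\mathbb{TP}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\type}{type}
\DeclareMathOperator{\tconv}{tconv}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{Tropical Complexes by Row and Column Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the Develin--Sturmfels bijection between
combinatorial types of tropical complexes and regular subdivisions of a
product of two simplices. Each object is recovered from the other by an
explicit formula. The formulas are verified by subtracting row minima and
column minima from a matrix.
\end{abstract}

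\maketitle

\section{Introduction}

In \emph{tropical arithmetic} one adds and multiplies real numbers by the rules
$$ a \oplus b \,=\, \min(a,b) \qquad \hbox{and} \qquad a \odot b \,=\, a+b, $$
and these operations act on vectors coordinatewise. Let
$V = (v_1,\ldots,v_r)$ be a list of points, not necessarily distinct, in
$\TP^{n-1} = \RR^n/\RR(1,\ldots,1)$. We regard them as the rows of an
$r \times n$ matrix $V = (v_{ij})$. The combinations
$a_1 \odot v_1 \oplus \cdots \oplus a_r \odot v_r$ with $a_i \in \RR$ make up
the \emph{tropical polytope} $\tconv(V)$.

Develin and Sturmfels \cite{DS} divided $\tconv(V)$ into ordinary polytopes,
which form the \emph{tropical complex} of $V$. Each of them is labeled by a
subset of $[r] \times [n]$, where $[r] = \{1,\ldots,r\}$. The collection
$\cT(V)$ of these labels is the \emph{combinatorial type} of the complex.
The same matrix, used as a height function, induces a regular subdivision
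$\Sigma(V)$ of the product of simplices $\Delta_{r-1} \times \Delta_{n-1}$.
Its cells are also subsets of $[r] \times [n]$. The definitions are recalled
in Sections 2 and 3. Our aim is a direct proof of \cite[Theorem 1]{DS}, in the
following explicit form.

\begin{thm}\label{main}
The rule $\cT(V) \mapsto \Sigma(V)$ is a bijection from the combinatorial
types of tropical complexes generated by $r$ points in $\TP^{n-1}$ to the
regular polyhedral subdivisions of $\Delta_{r-1} \times \Delta_{n-1}$.
The two sides determine each other as follows:
\begin{align}
\cT(V) \,\,&=\,\, \bigl\{\, A \in \Sigma(V) \,:\,
  A \hbox{ meets every row and every column} \,\bigr\}, \label{select} \\
\Sigma(V) \,\,&=\,\, \bigl\{\, S \cap (I \times J) \,:\,
  S \in \cT(V), \,\, I \subseteq [r], \,\, J \subseteq [n] \,\bigr\}.
  \label{restrict}
\end{align}
\end{thm}

The original proof first works out the face structure of the tropical complex.
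It then identifies this complex with the bounded faces of the polyhedron
$\{(y,z) : y_i + z_j \leq v_{ij}\}$, passes by polarity to the interior cells
of $\Sigma(V)$, and recovers the subdivision from its full-dimensional cells.
Joswig and Loho \cite{JL} gave a proof based on a study of weighted digraph
polyhedra. Another route goes through mixed subdivisions, using the Cayley
trick and the duality for tropical hypersurfaces; see \cite{San},
\cite[\S 4]{FR} and \cite[Chapter 4]{Jos}. The papers \cite{FR} and \cite{JL}
also allow infinite entries, which we do not consider.

Here the inverse map is simply written down, in (\ref{restrict}), and checked
on matrices. The argument needs no auxiliary polyhedron, polarity, Cayley
trick or dimension count, and it uses no result about faces of polyhedra or of
subdivisions.

The ingredients are familiar. Formula (\ref{select}) is contained in
\cite[Lemma 22]{DS}, and our Lemma~\ref{types} reproves observations from
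\cite{DS} and \cite[\S 2]{AD}. Subtracting row and column minima is the
opening step of the Hungarian method \cite{Kuhn}, \cite{Mun}. In tropical
terms it is the projection onto $\tconv(V)$ used in \cite{CGQ} and
\cite[\S 3]{DS}. Gastaldi, Jarvis, Seiller and Terilla \cite{GJST} describe the
tropical complex by the zeros of the resulting matrices, which they call
\emph{gap matrices}. The closest relative of (\ref{restrict}) known to us is
the \emph{completion} of Ardila and Develin \cite[\S 5]{AD}, which erases rows
from all types, bounded or not. What we add is the remark that the reduction
leaves unchanged the submatrix spanned by the zeros already present. This
yields (\ref{restrict}), and with it the theorem.

Sections 2 and 3 contain the whole proof of Theorem~\ref{main}. Section 4,
on which that proof does not depend, derives the geometric statements that
accompany the theorem in \cite{DS}.

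\section{Types and slack matrices}

We begin with the definitions from \cite{DS}. The \emph{type} of a point
$x \in \TP^{n-1}$ is
$$ \type(x) \,\,=\,\, \bigl\{\, (i,j) \in [r] \times [n] \,:\,
   v_{ij} - x_j \,=\, \min\nolimits_k \,(v_{ik} - x_k) \,\bigr\}. $$
(In \cite{DS} such a set $S$ is written as the list of its columns
$S_j = \{i : (i,j) \in S\}$.) A subset of $[r] \times [n]$ is called a
\emph{type} if it is the type of some point. For any
$S \subseteq [r] \times [n]$ we put $X_S = \{x : S \subseteq \type(x)\}$.
Thus $X_S$ is the polyhedron in $\TP^{n-1}$ given by
\begin{equation}\label{ineqs}
 x_k - x_j \,\leq\, v_{ik} - v_{ij}
 \qquad \hbox{for all } (i,j) \in S \hbox{ and } k \in [n].
\end{equation}
Let $\cT(V)$ be the set of types $S$ for which $X_S$ is bounded. The
\emph{tropical complex} of $V$ consists of the polytopes $X_S$ with
$S \in \cT(V)$. Two lists $V$ and $W$ have the same \emph{combinatorial type}
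when $\cT(V) = \cT(W)$.

A \emph{slack matrix} of $V$ is a nonnegative matrix of the form
$$ (v_{ij} - y_i - z_j) \qquad \hbox{with } y \in \RR^r \hbox{ and }
   z \in \RR^n. $$
In other words, it is a nonnegative matrix obtained from $V$ by adding
constants to rows and to columns. This notion does not depend on the vectors
chosen to represent the points $v_i$. The \emph{zero set} of a matrix is the
set of positions of its zero entries.

\begin{lem}\label{types}
{\rm (a)} The types are the zero sets of those slack matrices which have a
zero in every row.

{\rm (b)} A type $S$ lies in $\cT(V)$ if and only if it meets every column.
\end{lem}

\begin{proof}
(a) The matrix $(v_{ij} - y_i - x_j)$ is nonnegative with a zero in every row
exactly when $y_i = \min_k (v_{ik} - x_k)$ for all $i$. Its zero set is then
$\type(x)$, by definition.

(b) If $S$ meets every column, then (\ref{ineqs}) bounds every difference
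$x_k - x_j$ from above, so $X_S$ is bounded. If $S$ misses column $k$, then
decreasing $x_k$ preserves (\ref{ineqs}). Hence the nonempty set $X_S$
contains a ray in direction $-e_k$. This direction is nonzero in $\TP^{n-1}$,
since $S$ meets some other column and so $n \geq 2$.
\end{proof}

\section{Recovering the subdivision}

We label the vertex $(e_i,e_j)$ of $\Delta_{r-1} \times \Delta_{n-1}$ by
$(i,j)$ and give it the height $v_{ij}$. By the definition of a
\emph{regular subdivision} \cite[Chapter 2]{DRS}, a set $A$ of vertices is a
cell of $\Sigma(V)$ if some affine function equals the height on $A$ and is
smaller than the height at all other vertices. The empty set counts as a cell.
The affine functions take the values $y_i + z_j$ at the vertices, with $y$ and
$z$ arbitrary. So the definition reads:
\begin{center}
\emph{the cells of $\Sigma(V)$ are the zero sets of the slack matrices of $V$.}
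\end{center}

\begin{proof}[Proof of Theorem~\ref{main}]
Formula (\ref{select}) is Lemma~\ref{types}. We prove the two inclusions in
(\ref{restrict}).

Let $S \in \cT(V)$, and take a slack matrix with zero set $S$. Add $1$ to each
row outside $I$ and to each column outside $J$. The result is a slack matrix
with zero set $S \cap (I \times J)$. Hence this set is a cell of $\Sigma(V)$.

Conversely, let $A$ be the zero set of a slack matrix $M$, and let $I$ and $J$
be the sets of rows and columns met by $A$. \emph{Subtract from each row its
minimum, and then from each column its minimum.} These steps keep the matrix
nonnegative. They subtract nothing from a row or column which already contains
a zero, so no zero is ever lost. We therefore end with a slack matrix which
has a zero in every row and every column, and its zero set $S$ lies in
$\cT(V)$ by (\ref{select}). Nothing was subtracted from the rows in $I$ or the
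columns in $J$, so this matrix agrees with $M$ on $I \times J$. Hence
$A = S \cap (I \times J)$.

By (\ref{select}) and (\ref{restrict}), we have $\cT(V) = \cT(W)$ if and only
if $\Sigma(V) = \Sigma(W)$. So the rule $\cT(V) \mapsto \Sigma(V)$ is well
defined and injective. It is surjective because every height function is a
matrix whose rows are $r$ points in $\TP^{n-1}$.
\end{proof}

\begin{ex} \rm
Take the points $(0,0,2)$, $(0,2,0)$ and $(0,1,-2)$ of \cite[Example 8]{DS}.
The slack matrix with $y = (0,-1,-1)$ and $z = (0,0,-3)$ is shown on the left.
Its zero set is the edge $A = \{(1,1),(1,2)\}$ of $\Delta_2 \times \Delta_2$.
Reducing the rows and then the columns gives
$$
\begin{pmatrix} 0 & 0 & 5 \\ 1 & 3 & 4 \\ 1 & 2 & 2 \end{pmatrix}
\quad \longrightarrow \quad
\begin{pmatrix} 0 & 0 & 5 \\ 0 & 2 & 3 \\ 0 & 1 & 1 \end{pmatrix}
\quad \longrightarrow \quad
\begin{pmatrix} 0 & 0 & 4 \\ 0 & 2 & 2 \\ 0 & 1 & 0 \end{pmatrix}.
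$$
The last zero set is the type $S \in \cT(V)$ of the point $(0,0,-2)$, and
$A = S \cap (\{1\} \times \{1,2\})$.
\end{ex}

\section{The geometry of the bijection}

For completeness we now show that the tropical complex is a polyhedral complex
with support $\tconv(V)$, and that it is dual to the interior of $\Sigma(V)$.
These statements are due to Develin and Sturmfels
\cite[Theorem 15 and \S 4]{DS}. The covering criterion in the next proof is
classical in max-plus algebra; see \cite[Chapter 3]{But}. We use two
elementary facts about a polyhedron given by linear inequalities. Its faces
arise by turning some of the inequalities into equations, and the smallest
face containing a point is cut out by the inequalities which are tight at
that point.

\begin{prop}\label{complex}
The polyhedra $X_S$, for $S$ a type, form a polyhedral complex covering
$\TP^{n-1}$. For types $S$ and $T$, the cell $X_T$ is a face of $X_S$ if and
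only if $T \supseteq S$. The union of the bounded cells is $\tconv(V)$.
\end{prop}

\begin{proof}
Every point $x$ lies in $X_{\type(x)}$. Fix a type $S$. At a point
$x \in X_S$, the inequality in (\ref{ineqs}) indexed by $i,j,k$ is tight if
and only if $(i,k) \in \type(x)$. Every pair $(i,k)$ occurs in this way,
because $S$ meets every row. Hence $X_S \cap X_T$ is a face of $X_S$ for every
$T$, and the smallest face of $X_S$ containing $x$ is $X_{\type(x)}$. This
shows that we have a polyhedral complex, and that $X_T$ is a face of $X_S$
when $T \supseteq S$. Conversely, if $X_T \subseteq X_S$, then a point of type
$T$ lies in $X_S$, so $T \supseteq S$.

The equation $x = \bigoplus_i (-y_i) \odot v_i$ says that
$(v_{ij} - y_i - x_j)$ is a slack matrix with a zero in every column.
Subtracting row minima changes only $y$ and loses no zero, and the new zero
set is $\type(x)$. Thus $x \in \tconv(V)$ if and only if $\type(x)$ meets every
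column. By Lemma~\ref{types}(b), this holds exactly when $x$ lies in a bounded
cell.
\end{proof}

For $A \in \Sigma(V)$, write $\conv(A)$ for the convex hull of the
corresponding vertices. The cell is \emph{interior} if $\conv(A)$ meets the
relative interior of $\Delta_{r-1} \times \Delta_{n-1}$.

\begin{cor}\label{dual}
The map $X_S \mapsto \conv(S)$ is an inclusion-reversing bijection from the
cells of the tropical complex to the interior cells of $\Sigma(V)$, and
$$ \dim X_S \,+\, \dim \conv(S) \,\,=\,\, r+n-2. $$
\end{cor}

\begin{proof}
The relative interior of the product consists of its points with all $r+n$
coordinates positive. The polytope $\conv(A)$ contains such a point, for
instance the average of its vertices, exactly when $A$ meets every row and
every column. The first claim now follows from (\ref{select}) and
Proposition~\ref{complex}.

The inequalities (\ref{ineqs}) which are tight at a point of type $S$ are
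those with $(i,k) \in S$. They are tight on all of $X_S$, so they define its
affine hull. Hence the directions in $X_S$ are the vectors $\xi \in \RR^n$,
modulo $(1,\ldots,1)$, such that $\xi_j = \xi_k$ whenever
$(i,j),(i,k) \in S$. For each such $\xi$ there is a unique $\eta \in \RR^r$
with $\eta_i + \xi_j = 0$ for all $(i,j) \in S$. The affine function with
vertex values $\eta_i + \xi_j$ vanishes on $\conv(S)$, and it is zero on the
whole product exactly when $\xi$ is constant. Every affine function on the
product which vanishes on $\conv(S)$ arises in this way. These functions form
a vector space of dimension $r+n-2-\dim \conv(S)$, which is therefore the
dimension of $X_S$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AD} F.~Ardila and M.~Develin,
Tropical hyperplane arrangements and oriented matroids,
\emph{Math. Z.} {\bf 262} (2009), 795--816.

\bibitem{But} P.~Butkovi\v{c},
\emph{Max-linear Systems: Theory and Algorithms}, Springer, 2010.

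\bibitem{CGQ} G.~Cohen, S.~Gaubert and J.-P.~Quadrat,
Duality and separation theorems in idempotent semimodules,
\emph{Linear Algebra Appl.} {\bf 379} (2004), 395--422.

\bibitem{DRS} J.~A.~De Loera, J.~Rambau and F.~Santos,
\emph{Triangulations: Structures for Algorithms and Applications},
Springer, 2010.

\bibitem{DS} M.~Develin and B.~Sturmfels,
Tropical convexity, \emph{Doc. Math.} {\bf 9} (2004), 1--27;
arXiv:math/0308254.

\bibitem{FR} A.~Fink and F.~Rinc\'on,
Stiefel tropical linear spaces,
\emph{J. Combin. Theory Ser. A} {\bf 135} (2015), 291--331.

\bibitem{GJST} J.~L.~Gastaldi, S.~Jarvis, T.~Seiller and J.~Terilla,
Projective metric geometry of tropical nuclei: gap matrices, event loci, and
order chambers, arXiv:2601.07900 (2026).

\bibitem{Jos} M.~Joswig,
\emph{Essentials of Tropical Combinatorics},
Graduate Studies in Mathematics 219, Amer. Math. Soc., 2021.

\bibitem{JL} M.~Joswig and G.~Loho,
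Weighted digraphs and tropical cones,
\emph{Linear Algebra Appl.} {\bf 501} (2016), 304--343.

\bibitem{Kuhn} H.~W.~Kuhn,
The Hungarian method for the assignment problem,
\emph{Naval Res. Logist. Quart.} {\bf 2} (1955), 83--97.

\bibitem{Mun} J.~Munkres,
Algorithms for the assignment and transportation problems,
\emph{J. Soc. Indust. Appl. Math.} {\bf 5} (1957), 32--38.

\bibitem{San} F.~Santos,
The Cayley trick and triangulations of products of simplices,
\emph{Contemp. Math.} {\bf 374} (2005), 151--177.

\end{thebibliography}

\end{document}
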